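\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Dsl}{D\hspace{-0.62em}/\hspace{0.1em}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\intk}{\int\!\frac{d^3k}{(2\pi)^3}\,}

\title{\bf Soft-Pion Velocity near Chiral Restoration:\\
the Vector Manifestation and Two Bounds from QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vector manifestation (VM) has been held to predict a pion velocity
$v_\pi(T_c)=0.83-0.99$, against $v_\pi(T_c)=0$ from $O(4)$ scaling.
We obtain the one-loop velocity of soft pions in hidden local symmetry
theory in closed form for any $\rho$ mass and find that it vanishes at
$T_c$ in the VM as well. The larger value belongs to the opposite order
of the limits of zero momentum and zero $\rho$ mass. We then derive two
nonperturbative lower bounds on the axial susceptibility $\chi_A$.
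Positivity of the QCD measure gives $\chi_A\ge\chi_V$ at every
temperature, and microcausality gives an explicit positive bound that
survives at a critical point. With the hydrodynamic relation
$v_\pi^2=f_s^2/\chi_A$, they imply $v_\pi\le f_s/\sqrt{\chi_V}$
throughout the broken phase, and $v_\pi\to0$ whenever the stiffness
$f_s^2$ goes to zero, for any universality class. The bound is compared
with lattice data at the crossover.
\end{abstract}


\section{Introduction}
A lattice study with physical quark masses by Krasniqi et
al.~\cite{KCHM} has followed the pion up to the chiral crossover. Its
two estimators of the pion velocity give $0.83$ and $0.81$ at
$T=128$~MeV, and fall to $0.27$ and $0.43$ at $154$~MeV. The purpose of
this note is to find out how much of such a fall is dictated by QCD
itself, whatever the mechanism of chiral restoration.

Two predictions for the chiral limit have long stood side by side. The
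first is due to Son and Stephanov~\cite{SS1,SS2}, who adapted the
theory of spin waves~\cite{HH}. They showed that, if the axial charge
density and the phase of the condensate are the only slow variables
with the quantum numbers of the pion, then at fixed $T<T_c$ a pion of
momentum $\bar p\to0$ has energy $\omega=v_\pi\bar p$, with
\begin{equation}
 v_\pi^2=f_s^2/\chi_A .
\label{hydro}
\end{equation}
Here $f_s^2$ is the stiffness of the condensate. We write $\chi_A$ and
$\chi_V$ for the static susceptibilities of the axial and vector charges
of a flavor generator with ${\rm tr}\,T_3^2=1/2$.\footnote{In the
notation of Refs.~\cite{HRS,HKRS1}, $f_s^2=f_\pi^tf_\pi^s$, and the
quantity $f_t$ used below is $f_\pi^t$.} Together with $O(4)$ scaling
and a nonzero $\chi_A(T_c)$, this gives $v_\pi\to0$. Recent real-time
simulations~\cite{FGT} and renormalization group studies~\cite{CRS} have
worked out this picture in detail. They use a stochastic model in which
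a constant susceptibility is an input.

The second prediction comes from hidden local symmetry (HLS) theory. In
its vector manifestation (VM), the $\rho$ mass goes to zero at
$T_c$~\cite{HY}. Harada, Rho and Sasaki~\cite{HRS}, building on
Refs.~\cite{HKRS1,HS,Sasaki,HKRS2}, argued that the $\pi$ and $\rho$
loops then cancel, so that $v_\pi(T_c)$ equals the bare velocity
$V=0.83-0.99$. In this approach Eq.~(\ref{hydro}) is thought to fail
because the light $\rho$ cannot be integrated out~\cite{HKRS1}.

We settle this disagreement and then remove the dependence on a
scenario. In Section~2 we show, from the same one-loop functions as in
Ref.~\cite{HKRS1}, that Eq.~(\ref{hydro}) holds in HLS theory for every
nonzero $\rho$ mass, and that the VM prediction for soft pions is
\begin{equation}
 v_\pi\simeq\sqrt{\frac{12V^3}{N_f}}\;\frac{f_s(T)}{T_c}\ \to\ 0
 \qquad\mbox{for}\quad T\to T_c .
\label{VMresult}
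\end{equation}
In Section~3 we derive, directly in QCD,
\begin{equation}
 \chi_A(T)\ge\chi_V(T),\qquad\quad \chi_A(T)\ge\chi_0(T)>0 ,
\label{bounds}
\end{equation}
where $\chi_0$ is given explicitly by the autocorrelation function of
one local operator. The first inequality turns a statement about the
limit $T\to T_c$ into a bound on $v_\pi$ at all temperatures. The second
shows that $\chi_A$ cannot vanish along with $f_s$. It needs no scaling
hypothesis, no decay of correlations and no lattice input.


\section{Soft pions in the vector manifestation}
We first recall the one-loop axial correlator of HLS theory and take its
soft limit. We then examine how that limit is connected to the result of
Ref.~\cite{HRS}.

The leading-order Lagrangian is~\cite{HY}
\begin{equation}
 {\cal L}=F^2\,{\rm tr}[\hat\alpha_{\perp\mu}\hat\alpha_\perp^\mu]
 +aF^2\,{\rm tr}[\hat\alpha_{\parallel\mu}\hat\alpha_\parallel^\mu]
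 -\frac{1}{2g^2}\,{\rm tr}[V_{\mu\nu}V^{\mu\nu}] ,
\label{Lag}
\end{equation}
where $\hat\alpha_\perp$ and $\hat\alpha_\parallel$ are the axial and
vector one-forms and $V_{\mu\nu}$ is the $\rho$ field strength. The
$\rho$ mass is denoted by $M$. All parameters may depend intrinsically
on $T$, and the VM is the limit $M\to0$, $a\to1$ as $T\to T_c$, with
$M>0$ below $T_c$. We set the bare velocity to one for now.

Let $p=(\omega,\vec p\,)$, $d_1=M^2-k^2$ and $d_2=-(k-p)^2$. Let
$A(M)$, $B_0(p)$ and $B^{\mu\nu}(p)$ be the thermal parts of the
Matsubara sum-integrals over $k$ of
\[
 \frac1{d_1},\qquad \frac1{d_1d_2},\qquad
 \frac{(2k-p)^\mu(2k-p)^\nu}{d_1d_2} .
\]
Our input is Eqs.~(3.5), (3.9) and (4.4) of Ref.~\cite{HKRS1}, according
to which the axial correlator is
\begin{align}
 G_A^{\mu\nu}&=\Pi^{\mu\nu}
 -\frac{p_\alpha p_\beta\Pi^{\mu\alpha}\Pi^{\nu\beta}}{D},
 \qquad D=p_\mu p_\nu\Pi^{\mu\nu},
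\label{GA}\\
 \Pi^{\mu\nu}&=g^{\mu\nu}\bigl[F^2-N_faM^2B_0+N_f(a-1)A(0)\bigr]
 +\frac{N_fa}{4}B^{\mu\nu}.
\label{Pi}
\end{align}
Here $F$ is renormalized at $p=0$, and we have omitted vacuum terms that
vanish there. The pion is the zero of $D$.

The thermal part of a loop is found by putting one line on shell, with
the Bose factor $n$. The other denominator is then
$\pm M^2-p^2\pm2k\cdot p$. For small $p$ it can vanish only at loop
momenta $|\vec k|\gtrsim M^2/(|\omega|+\bar p)$, where $n$ is
exponentially small. Hence for $M>0$ the limit $p\to0$ does not depend on
$\omega/\bar p$, and may be taken under the integral. This is the known
property of thermal loops with unequal masses~\cite{AVBD}. At $p=0$ we
have $M^2/(d_1d_2)=1/d_2-1/d_1$, so that
\begin{equation}
 M^2B_0(0)=A(0)-A(M),\qquad
 M^2B^{\mu\nu}(0)=4\bigl(\theta_0^{\mu\nu}-\theta_M^{\mu\nu}\bigr).
\label{zero}
\end{equation}
With $k^0=E=(\vec k^2+M^2)^{1/2}$, the functions on the right are
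\[
 A(M)=\intk\frac{n(E)}{E},\qquad
 \theta_M^{\mu\nu}=\intk\frac{k^\mu k^\nu}{E}\,n(E)
 ={\rm diag}(\varepsilon_M,P_M,P_M,P_M).
\]
The second is the stress tensor of one free boson of mass $M$. Writing
$\Pi^{00}(0)=f_t^2$ and $\Pi^{ij}(0)=-f_s^2\delta^{ij}$, we obtain
$D\to f_t^2\omega^2-f_s^2\bar p^2$ with
\begin{align}
 f_t^2&=F^2-N_fA(0)+N_faA(M)+N_fa\,(\varepsilon_0-\varepsilon_M)/M^2,
\label{ft}\\
 f_s^2&=F^2-N_fA(0)+N_faA(M)-N_fa\,(P_0-P_M)/M^2 .
\label{fs}
\end{align}
In the same limit Eq.~(\ref{GA}) becomes
\begin{equation}
 G_A^{00}=\frac{f_s^2\,\bar p^2}{v_\pi^2\bar p^2-\omega^2},
 \qquad v_\pi^2=\frac{f_s^2}{f_t^2}.
\label{pole}
\end{equation}
Its value at $\omega=0$ is by definition $\chi_A$, so $\chi_A=f_t^2$.
Thus Eq.~(\ref{hydro}) holds at one loop however light the $\rho$ is,
and no hydrodynamic assumption has been used.

We next subtract Eq.~(\ref{fs}) from Eq.~(\ref{ft}) and use
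$\varepsilon_M+P_M=Ts_M$, where $s_M$ is the entropy density. This gives
$f_t^2-f_s^2=N_fa\,\Phi$ with $\Phi=T(s_0-s_M)/M^2$. A bare velocity $V$
common to all fields\footnote{The VM makes the bare velocities of the
pion and the longitudinal $\rho$ equal at $T_c$, where the transverse
$\rho$ decouples~\cite{HRS}.} is restored by the substitution
$\vec x=V\vec x'$, which brings the action to the form (\ref{Lag}).
Under it $f_s^2=f_s'^2/V$ and $f_t^2=f_t'^2/V^3$. We arrive at
\begin{equation}
 \frac1{v_\pi^2}=\frac1{V^2}+\frac{N_fa}{V^3f_s^2}\,\Phi,
 \qquad \Phi=\frac{T(s_0-s_M)}{M^2}.
\label{closed}
\end{equation}
Since $\partial P_M/\partial M^2=-A(M)/2$ and
$A(M)=T^2/12-MT/4\pi+\cdots$, the limiting forms are\footnote{The
low-temperature shift of $v_\pi^2$ quoted in Ref.~\cite{HRS} has the
coefficient $2\pi^2/15$ where we find $2\pi^2a/45$. Ours can be checked
independently. For $N_f=2$ the flavor-summed forward $\pi\pi$ amplitude
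from $\rho$ exchange is ${\cal T}=aM^2s^2/[F^2(M^4-s^2)]$. Inserting it
in $p^2=-\int d^3k\,n\,{\cal T}/[(2\pi)^32k]$ gives
$1-v_\pi^2=2aTs_0/(F^2M^2)$ for $T\ll M$.}
\begin{equation}
 \Phi=\frac{T^2}{12}\Bigl(1-\frac{M}{\pi T}+\cdots\Bigr)\quad(M\ll T),
 \qquad
 \Phi\simeq\frac{2\pi^2T^4}{45M^2}\quad(M\gg T).
\end{equation}
The $\pi$ and $\rho$ contributions to $s_0-s_M$ do cancel as $M\to0$,
but their difference is divided by $M^2$ and leaves a finite remainder.
In the VM limit, for $V=1$, we have $f_s^2\to F^2-N_fT^2/24$, whose zero
defines $T_c$~\cite{HS}. At that point $f_t^2\to N_fT_c^2/12$. This
agrees with the susceptibility found in Ref.~\cite{HKRS1}, after its
normalization factor $2N_f$ is removed. Equation~(\ref{closed}) now
gives Eq.~(\ref{VMresult}): {\it the one-loop velocity of soft pions
vanishes at $T_c$ in the VM, whatever bare velocity the matching to QCD
supplies.}

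It remains to locate the result $v_\pi=V$. We return to $V=1$ and
contract Eq.~(\ref{Pi}) using $p\cdot(2k-p)=d_2-d_1+M^2$. With
Eq.~(\ref{zero}) this yields, for any $p$,
\begin{align}
 D={}&p^2\Bigl[F^2-N_faM^2B_0(p)-\frac{N_fa}{4}\bigl(A(M)+A(0)\bigr)
 +N_f(a-1)A(0)\Bigr]\nonumber\\
 &+\frac{N_fa}{4}M^4\bigl[B_0(p)-B_0(0)\bigr].
\label{Dexact}
\end{align}
If $M\to0$ at fixed $p$, the second line drops out and $D=f_s^2p^2$.
This is the non-renormalization property used in Ref.~\cite{HRS}. The
second line does not drop out when $\omega$ and $\bar p$ are of order
$M^2/T$. To see this, consider the scattering term of $B_0$,
\[
 \intk\frac{n(E')-n(E)}{2EE'\Delta}
 \Bigl[1+\frac{\omega^2}{\Delta^2-\omega^2}\Bigr],
 \qquad E'=|\vec k-\vec p\,|,\quad \Delta=E-E',
\]
for ${\rm Im}\,\omega>0$ and $M\ll T$. The first term in the bracket and
the pair-creation term of $B_0$ vary only on the scale $p\sim M$. They
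contribute $O(Tp^2/M^3)$ to $B_0(p)-B_0(0)$, as does the region
$k\equiv|\vec k|\lesssim M$ of the second term. For $k\gg M$ we have
$\Delta\simeq\delta_k+\bar p\cos\theta$ with $\delta_k=M^2/2k$. The
bracket in the first line of Eq.~(\ref{Dexact}) is $f_s^2+O(MT)$.
Therefore, up to terms of order $MTp^2$,
\begin{equation}
 D=f_s^2(\omega^2-\bar p^2)+\frac{N_fa}{2}\,\omega^2\intk
 \Bigl(-\frac{dn}{dk}\Bigr)
 \frac{\delta_k^2}{(\delta_k+\bar p\cos\theta)^2-\omega^2}.
\label{cross}
\end{equation}
This determines the dispersion relation when $MT\ll f_s^2$.

For $\bar p\ll M^2/T$ the integral equals $T^2/6$, and we recover
Eq.~(\ref{closed}). For $\bar p\gg M^2/T$ we put $y=2k\bar p/M^2$ and
$z=\omega/\bar p$. At fixed $y$ the factor $-k^2dn/dk$ increases to $T$,
and the integral becomes $TM^2/(4\pi^2\bar p)$ times
\[
 \int_{-1}^1\frac{dc}{2}\int_0^\infty\frac{dy}{(1+yc)^2-y^2z^2}
 =\frac12\int_{-\infty}^\infty\frac{dx}{x^2-z^2}=\frac{i\pi}{2z}.
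\]
Here we set $x=c+1/y$ and symmetrized in $c$. Hence
\begin{equation}
 D\simeq f_s^2\bigl(\omega^2+i\Gamma\omega-\bar p^2\bigr),\qquad
 \Gamma=\frac{N_fa\,M^2T}{16\pi f_s^2}.
\label{telegraph}
\end{equation}
For $MT\ll f_s^2\ll T^2$ there are thus three regimes. The pion moves
with the small velocity (\ref{VMresult}) for $\bar p\ll M^2/T$. It is
overdamped for $M^2/T\ll\bar p<\Gamma/2$. It attains the bare velocity
only for $\bar p\gg\Gamma$. The value $0.83-0.99$ describes this last
branch, whose share of $\chi_A$ tends to zero with $f_s^2$. The velocity
of Refs.~\cite{SS1,SS2} is that of the first.


\section{Bounds on the pion velocity from QCD}
A one-loop calculation is not controlled at $T_c$, where the loop term in
$f_s^2$ is as large as the tree term. We now show that its essential
feature, a nonzero $\chi_A$, is a property of QCD.

We begin with $N_f\ge2$ degenerate flavors of mass $m>0$ in a spatial
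volume $\Omega$, at zero baryon density and zero vacuum angle. Heavier
flavors may be present. The Euclidean measure is then positive, and
$\Dsl$ is antihermitian and anticommutes with $\gamma_5$. A chemical
potential adds $\mu\,\gamma_0T_3$ or $\mu\,\gamma_0\gamma_5T_3$ to the
Dirac operator. Since ${\rm tr}\,T_3=0$, the determinant has no term
linear in $\mu$, and its second derivative gives
\begin{equation}
 \chi_V=-\frac{T}{2\Omega}\ev{{\rm Tr}\,S\gamma_0S\gamma_0},\qquad
 \chi_A=-\frac{T}{2\Omega}
 \ev{{\rm Tr}\,S\gamma_0\gamma_5S\gamma_0\gamma_5},
\end{equation}
where $S=(\Dsl+m)^{-1}$. Write $S=S_++S_-$, where
$S_+=m/(m^2-\Dsl^{\,2})$ commutes with $\gamma_5$ and $S_-$ anticommutes
with it, and put $t_\pm={\rm Tr}\,S_\pm\gamma_0S_\pm\gamma_0$. The mixed
traces are odd under conjugation by $\gamma_5$ and vanish. The vector
trace is then $t_-+t_+$ and the axial trace is $t_--t_+$. In terms of
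the eigenmodes $\Dsl\,|j\rangle=i\lambda_j|j\rangle$, we get\footnote{The
steps are exact on a finite lattice with staggered quarks. There
$\gamma_5$ is replaced by the site parity and $\gamma_0$ by the hermitian
point-split vertex, and the contact terms of $\chi_A$ and $\chi_V$ are
identical. For $m\ne0$ the sum in Eq.~(\ref{witten}) depends on the
cutoff $\Lambda$ through a term $N_cm^2\ln\Lambda^2/4\pi^2$ at lowest
order. This term disappears in the chiral limit, and is of order
$10^{-3}\chi_V$ for the data used in Section~4.}
\begin{equation}
 \chi_A-\chi_V=\frac{T}{\Omega}\ev{t_+}
 =\frac{T}{\Omega}\Bigl\langle\sum_{j,l}
 \frac{m^2\,|\langle j|\gamma_0|l\rangle|^2}
 {(\lambda_j^2+m^2)(\lambda_l^2+m^2)}\Bigr\rangle\ \ge\ 0 .
\label{witten}
\end{equation}
The positivity argument is the one Witten used for the vacuum current
correlators~\cite{Witten,CLT}, and at $T=0$ the sum is Stern's
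representation of $F_\pi^2$~\cite{Stern}. What we add is its application
to the thermal susceptibilities. The inequality survives the limit
$\Omega\to\infty$ followed by $m\to0$, and Eq.~(\ref{hydro}) gives
\begin{equation}
 v_\pi(T)\le\frac{f_s(T)}{\sqrt{\chi_V(T)}}
 \qquad\mbox{for all}\quad 0<T<T_c .
\label{bound1}
\end{equation}
The bound is saturated as $\chi_A-\chi_V\to0$, so its coefficient cannot
be improved.

Equation~(\ref{bound1}) leaves open that both susceptibilities vanish at
an unconventional critical point. Bounds of the Bogoliubov type (see,
e.g., Ref.~\cite{TW}) do not exclude this, since they are proportional
to the square of the order parameter. Bounds free of this defect go back
to Ginibre for classical gases~\cite{Ginibre}. A volume-independent one
has very recently been obtained for quantum lattice
systems~\cite{convex}. We need a bound for a continuum field theory,
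where the energy and charge densities are unbounded, and for a state
that breaks the symmetry.

We work in the chiral limit and use the following standard properties of
a local quantum field theory~\cite{Haag}.
\begin{itemize}
\item[(i)] The state is translation invariant and obeys the
Kubo--Martin--Schwinger (KMS) condition $\ev{YX}=\ev{X\,Y(i\beta)}$,
where $\beta=1/T$.
\item[(ii)] Observables commute at spacelike separation.
\item[(iii)] There is a nonzero observable $O$ of unit axial charge,
localized in a ball of radius $R$, with norm $\|O\|\le1$. An example is
the phase in the polar decomposition of the smeared field
$\bar u_Ru_L$.
\end{itemize}
Let $Q_L$ be the axial charge density, averaged over a fixed short time
and integrated with the weight $h(\vec x/L)$, minus its mean. Here $h$ is
smooth, $0\le h\le1$, $h=1$ for $|\vec x|\le1+\eta$, and $h=0$ for
$|\vec x|\ge1+2\eta$. For a conserved charge the static susceptibility is
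the long-wavelength fluctuation~\cite{SS2}, so that
\begin{equation}
 \lim_{L\to\infty}\frac{\ev{Q_L^2}}{\Omega_L}\le(1+2\eta)^3\,T\chi_A,
 \qquad \Omega_L=\frac{4\pi}{3}L^3 .
\label{fluct}
\end{equation}
We may take $\chi_A$ to be finite, as otherwise there is nothing to
prove.

The plan is to construct an operator that is correlated with $Q_L$, but
whose own correlations are short ranged even at a critical point. With
$\phi(t)=e^{-t^2/2\beta^2}/(\sqrt{2\pi}\beta)$, define
\begin{equation}
 b=\int dt\,\phi(t)\,O(t),\qquad
 \tilde b=b(i\beta)=\int dt\,\phi(t-i\beta)\,O(t),\qquad
 W=bb^\dagger-b^\dagger\tilde b .
\end{equation}
Since $|\phi(t\pm i\beta)|=\sqrt e\,\phi(t)$, we have $\|b\|\le1$ and
$\|\tilde b\|\le\sqrt e$. The KMS condition gives
$\ev{bb^\dagger X}=\ev{b^\dagger X\tilde b}$, and therefore\footnote{Operators
whose mean vanishes by the KMS condition are also used to identify a
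Hamiltonian from its Gibbs state~\cite{CAN}.}
\begin{equation}
 \ev{WX}=\ev{b^\dagger[X,\tilde b]}\qquad\mbox{for any }X .
\label{key}
\end{equation}
Every correlation function of $W$ is thus expressed through a commutator.
We use this twice, denoting spatial translates by a subscript.

First take $X=Q_L$. For $|\vec x|\le L$, $|t|\le\eta L/2$ and large $L$,
current conservation and (ii) give $[Q_L,O_x(t)]=O_x(t)$. For the other
values of $t$, the quantity $\ev{b_x^\dagger[Q_L,O_x(t)]}$ is at most of
order $\ev{Q_L^2}^{1/2}=O(L^{3/2})$. This follows from the Schwarz
inequality, after $b_x^\dagger$ is moved to the right by (i) in the term
where $Q_L$ stands in the middle. The weight of these $t$ in $\tilde b$
falls off as a Gaussian in $L$. Hence, uniformly for $|\vec x|\le L$,
\begin{equation}
 \ev{W_xQ_L}\ \to\ \ev{b^\dagger\tilde b}=\ev{bb^\dagger}\equiv\nu
 \qquad\mbox{for}\quad L\to\infty .
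\label{overlap}
\end{equation}

Next take $X=W_y^\dagger=b_yb_y^\dagger-\tilde b_y^\dagger b_y$. By (ii),
$O_y(t)$ and its adjoint commute with $O(t')$ unless
$|\vec y|\le2R+|t-t'|$. Let $q(\vec y)$ be the probability of this event
when $t$ and $t'$ are drawn independently from $\phi$. The commutators of
$\tilde b$ with $b_y$ and $b_y^\dagger$ then have norm at most
$2\sqrt e\,q$, and that with $\tilde b_y^\dagger$ has norm at most
$2e\,q$. Equation~(\ref{key}) and the Leibniz rule give
$|\ev{WW_y^\dagger}|\le4(\sqrt e+e)\,q(\vec y)$. The integral of $q$ is
the mean of $\frac{4\pi}3(2R+|t-t'|)^3$, and the mean of $|t-t'|^3$ is
$8\beta^3/\sqrt\pi<(2\beta)^3$. By Minkowski's inequality,
\begin{equation}
 \int d^3y\,|\ev{WW_y^\dagger}|
 \le4(\sqrt e+e)\,\frac{4\pi}{3}(2R+2\beta)^3<600\,(R+\beta)^3 .
\label{short}
\end{equation}

We now put $W_L=\int_{|\vec x|\le L}d^3x\,W_x$ and use
$|\ev{W_LQ_L}|^2\le\ev{W_LW_L^\dagger}\ev{Q_L^2}$. Dividing by
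$\Omega_L^2$, inserting Eqs.~(\ref{fluct}), (\ref{overlap}) and
(\ref{short}), and letting $L\to\infty$ and then $\eta\to0$, we obtain
\begin{equation}
 \chi_A\ \ge\ \chi_0(T)\equiv\frac{\nu^2\,T^2}{600\,(1+RT)^3}.
\label{bound2}
\end{equation}
The number $\nu$ is strictly positive. Indeed, write
$\ev{O(t)O^\dagger}=\int d\rho(\omega)\,e^{-i\omega t}$ with a positive
measure $\rho$. Then
\begin{equation}
 \nu=\int d\rho(\omega)\,e^{-\omega^2/T^2},
\end{equation}
and the total weight $\ev{OO^\dagger}$ is nonzero because a thermal state
is faithful~\cite{Haag}.

The derivation has not used the positivity of the Euclidean measure. It
applies at nonzero baryon density, since $O$ carries no baryon number,
and to any other global charge. It does not apply to a gauge charge, for
which (iii) fails, in agreement with Debye screening.

Finally, suppose that as $T\to T_c$ from below, the expectation values of
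local observables tend to those of an equilibrium state at $T_c>0$. The
operator $b$ is a norm limit of local observables and depends
continuously on $\beta$. Hence $\nu(T)\to\nu(T_c)>0$, however the
correlation length behaves. Combining Eqs.~(\ref{hydro}) and
(\ref{bound2}), we conclude that
\begin{equation}
 \limsup_{T\to T_c}\frac{v_\pi(T)}{f_s(T)}
 \le\frac1{\sqrt{\chi_0(T_c)}}<\infty .
\label{final}
\end{equation}
In words, {\it whenever the stiffness goes to zero at a nonzero
temperature, the soft-pion velocity goes to zero at least as fast as
$f_s$.} This holds for any number of colors, any $N_f\ge2$ and any
critical exponents, and whichever meson is the chiral partner of the
pion.


\section{Conclusion}
We have found that the VM and the $O(4)$ scenario agree on the fate of
soft pions. The one-loop velocity in HLS theory is given for every $\rho$
mass by Eq.~(\ref{closed}) and vanishes at $T_c$. The value $0.83-0.99$
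applies to a branch at higher momentum, and Eq.~(\ref{cross}) connects
the two. The reason for the agreement is general: $\chi_A$ is bounded
from below by $\chi_V$, and by the positive quantity $\chi_0$ that
follows from locality.

The inequalities (\ref{bounds}) involve no approximation. Beyond one
loop, their translation into velocities rests on Eq.~(\ref{hydro}), which
we have taken from Ref.~\cite{SS2} together with its hypothesis on the
slow variables. If the pole term (\ref{pole}) supplied only a fraction
$w$ of $\chi_A$, Eqs.~(\ref{bound1}) and (\ref{final}) would hold for
$\sqrt w\,v_\pi$. A pion that stayed fast as $f_s\to0$ would therefore
have to decouple from the axial charge. At a first-order transition $f_s$
need not vanish, and the bounds then allow a nonzero velocity.

The constant in Eq.~(\ref{bound2}) is far from optimal, so the bound to
compare with data is Eq.~(\ref{bound1}). At $T=154$~MeV,
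Ref.~\cite{KCHM} reports $f_s/T=0.172(12)$ and, in our normalization,
$2\chi_V/T^2=0.744(7)$. At physical quark masses Eq.~(\ref{hydro})
requires the pion peak to saturate the axial charge correlator, which is
also the premise of the lattice estimators. On that premise,
\begin{equation}
 f_t\ge94(1)~{\rm MeV},\qquad v_\pi\le0.28(2)
 \qquad\mbox{at}\quad T=154~{\rm MeV}.
\end{equation}
The estimator $u_f=0.274(11)$ nearly saturates the bound. This reflects
the observation of Ref.~\cite{KCHM} that the axial charge correlator lies
6\% above the vector one. The other estimator, $u_m=0.425(13)$,
corresponds to $f_t=62(3)$~MeV and cannot be reconciled with both the
quoted $f_s$ and pion saturation. The authors themselves point to long
autocorrelations on this ensemble, and question whether a velocity is
still well defined there. With the quoted $f_s$, a pion of velocity $0.83$
or more could carry at most about 12\% of the axial susceptibility at the
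crossover.


\end{document}
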